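\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Qbar}{\overline{\Q}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}

\title{On the $\mu$-invariant of split prime $\Z_p$-extensions\\
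and elliptic units modulo $p$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, the same for all $p$, that $\mu=0$ for the split prime
$\Z_p$-extension of any finite abelian extension of an imaginary quadratic field. This
theorem is due to Gillard and Schneps for $p>3$, and to Oukhaba and Vigui\'e for
$p=2,3$. The proof needs no $p$-adic $L$ function, no class number formula and no
algebraic independence theorem. The vanishing of the $\mu$-invariant of Katz $p$-adic
$L$ functions is obtained as a by-product.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020): 11R23, 11G16, 11G15}}

\medskip
\noindent{\small\textbf{Key words: $\mu$-invariant, elliptic units, box principle,
Thaine's method}}

\section{Introduction}

Consider an imaginary quadratic field $k\subset\C$, with ring of integers $\cO$, and a
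prime number $p$ such that $p\cO=\fp\bar\fp$ with $\fp\neq\bar\fp$. Write $k_\infty$ for
the $\Z_p$-extension of $k$ in which only $\fp$ ramifies. Given a finite abelian
extension $K/k$, put $K_\infty:=Kk_\infty$ and
\[
X_\infty:=\Gal(M_\infty/K_\infty),
\]
the field $M_\infty$ being the largest abelian pro-$p$ extension of $K_\infty$ unramified
away from $\fp$. By Greenberg \cite{Gre}, the $\Z_p[[\Gal(K_\infty/K)]]$-module $X_\infty$
is finitely generated and torsion. Its invariant $\mu$ is zero exactly when $X_\infty$ is
finitely generated over $\Z_p$. Our purpose is a new proof of the following result.

\begin{theo}[Gillard \cite{Gil85,Gil87} and, for $k$ principal, Schneps \cite{Sch} if
$p\geq5$; Oukhaba and Vigui\'e \cite{OV} for all $p$]\label{main}
For all $k$, $p$ and $K$ as above, $X_\infty$ is a finitely generated $\Z_p$-module. In
other words, $\mu=0$.
\end{theo}

Choi, Kezuka and Li \cite{CKL} later treated a family of cases with $p=2$, and Cri\c{s}an
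and M\"uller \cite{CM} gave a streamlined proof of the general case. All these works adapt
Sinnott's proof \cite{Sin} of the Ferrero--Washington theorem \cite{FW}. In general this
route has three ingredients:
\begin{enumerate}
\item[1)] the construction of $p$-adic $L$ functions from elliptic units;
\item[2)] a formula for the $\mu$-invariant of the $\Gamma$-transform of an elliptic
function, based on the algebraic independence of formal multiplications;
\item[3)] a comparison of analytic and algebraic invariants, which in \cite{OV} uses the
$p$-adic Kronecker limit formula, the class number formula, a formula of Coates and Wiles,
and Brumer's theorem \cite{Bru} on the $\fp$-adic regulator.
\end{enumerate}

Our proof uses none of the three, and it does not assume that $X_\infty$ is torsion. Beyond
class field theory, it relies only on the four classical facts about elliptic curves listed
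in section \ref{robert}. We show that any fixed finite set of conjugates of a norm-coherent
sequence of elliptic units becomes independent modulo local $p$-th powers high in the
tower. A relation would give a linear relation between series $g([a](t))$, with $g$ rational
on a curve in characteristic $p$ and $a\in\Z_p^\times$. Dirichlet's box principle replaces
the multipliers $a$ by small elements of $\cO$. This produces a nonzero rational function
with more zeros than poles, which is absurd (section \ref{logder}). It follows that the
elliptic units have bounded codimension in the semi-local units modulo $p$-th powers
(section \ref{local}). This one bound controls both the inertia groups and the class groups
(section \ref{global}).

Several of the ideas are borrowed. Testing for $p$-th powers by logarithmic derivatives goes
back to Kummer and, for elliptic units, to Coates and Wiles \cite{CW}. The use of poles in
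characteristic $p$ comes from \cite{Sin,Gil85,Sch}, and Lemma \ref{poles} extends an argument
of \cite[\S5]{OV}. Proposition \ref{indep} is a statement of the same type as the
independence theorems of Sinnott, Gillard and Schneps. The construction of annihilators in
Proposition \ref{thaine} is that of Thaine \cite{Tha}, carried over to elliptic units by
Rubin \cite{Rub87}; we prove the version we need. What we have not met in the literature is
the proof of Proposition \ref{indep} by the box principle, and the direct passage from there
to $X_\infty$.

Oukhaba and Vigui\'e also prove that the Katz $p$-adic $L$ functions have $\mu$-invariant
zero. We recover this in section \ref{katz}, which plays no part in the proof of Theorem
\ref{main}.

\section{Notations and conventions}\label{notation}

Number fields are taken inside $\Qbar\subset\C$. An embedding $\Qbar\to\C_p$ inducing $\fp$
is fixed, so that $\cO\subset\Z_p$. Let $W\subset\C_p$ be the ring of integers of the
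completed maximal unramified extension of $\Q_p$, and let $\F:=W/pW$, an algebraic closure
of $\F_p$. For an ideal $\fm$ of $\cO$, the ray class field is $k(\fm)$, and $w_\fm$ counts
the units of $\cO$ congruent to $1$ modulo $\fm$. We write $N$ for the absolute norm and
$\sigma_\fa$ for the Artin symbol of $\fa$.

Choose an ideal $\ff$ prime to $\fp$, with $w_\ff=1$ and
$K\subset F_\infty:=k(\ff\fp^\infty)$. Then
\[
G:=\Gal(F_\infty/k)=\Delta\times\Gamma,
\]
where $\Delta:=\Gal(F_\infty/k_\infty)$ is finite and $\Gamma\simeq\Z_p$. Let $\gamma$ be a
topological generator of $\Gamma$ and let $T:=\gamma-1$. Choose $h\geq1$ so divisible that
$\fp^h=(\pi)$ with $\pi\equiv1$ modulo $\ff$, that $w_{(\pi)}=1$, and that $k(\pi\ff)$
contains the fixed field of $\Gamma$. Put
\[
F_n:=k(\pi^n\ff),\qquad G_n:=\Gal(F_n/k).
\]
For $n\geq1$ we have $G_n=\Delta\times\Gamma/\Gamma^{d_n}$ with $d_n$ a power of $p$, so
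$\F_p[G_n]=\F_p[\Delta][T]/(T^{d_n})$. For $1\leq m\leq n$, the sum of the elements of
$\Gal(F_n/F_m)$ equals $T^{d_n-d_m}$ in this ring. Since $T$ is nilpotent,
\begin{equation}\label{nil}
\text{$T^d$ kills every $\F_p[G_n]$-module of dimension at most $d$ over $\F_p$.}
\end{equation}

Class field theory gives an isomorphism $a\mapsto\tau_a$ from $\Z_p^\times$ to
$\Gal(F_\infty/F_0)$. On $F_n$ we have $\tau_a=\sigma_{(x)}$ whenever $x\in\cO$ satisfies
$x\equiv1$ modulo $\ff$ and $x\equiv a$ modulo $\pi^n$. The primes above $\fp$ are totally
ramified in $F_\infty/F_0$; let $r$ be their number.

Finally, fix a prime number $\ell$ prime to $6p\ff$, and a set $\cR$ of integral ideals prime
to $\ell\ff\fp$ containing exactly one ideal from each ray class modulo $\ff$. Every element
of $G$ is uniquely of the form $\sigma_\fa\tau_a$ with $(\fa,a)\in\cR\times\Z_p^\times$.

\section{Robert functions and elliptic units}\label{robert}

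We take the following facts for granted.

\begin{itemize}
\item[A1.] (\cite[Proposition 1.3]{Kato}, \cite[Theorem 1.2.1]{Scholl}.) Every elliptic curve
$\cE$ over a scheme carries an invertible function $\theta_\cE$ on $\cE\setminus\cE[\ell]$
with divisor $\ell^2(0)-\cE[\ell]$. These functions are compatible with base change, and the
norm of $\theta_\cE$ under an isogeny $\cE\to\cE'$ of degree prime to $\ell$ is
$\theta_{\cE'}$.
\item[A2.] (Main theorem of complex multiplication, \cite[Theorem 5.4]{Shi},
\cite[\S15.3]{Kato}.) Let $\fa,\fm$ be coprime nonzero ideals of $\cO$. The pair
$(\C/\fm,1)$, made of an elliptic curve and a torsion point, is defined over $\Qbar$. Its
conjugate under an element of $\Gal(\Qbar/k)$ inducing $\sigma_\fa$ on $k(\fm)$ is isomorphic
to $(\C/\fa^{-1}\fm,1)$. In particular, any extension of $k$ over which the pair is defined
contains $k(\fm)$.
\item[A3.] (See \cite[\S\S3 and 5]{Rub99}.) Over $\Qbar$, the curve $\C/\fm$ has good
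reduction at every prime $\fQ$. A torsion point reduces to $0$ if and only if it is killed by
a power of $\fQ\cap\cO$.
\item[A4.] (\cite[II.1.4]{dS}.) The curve $E:=\C/\ff$ has a model over $F_0$ with good
reduction at the primes above $\fp$.
\end{itemize}

For $\cE=\C/L$ we write $\theta(z;L)$ for $\theta_\cE$. This is Robert's function
$\psi(z;L,\ell^{-1}L)$, see \cite{Rob}. By A1, for $c\in\C^\times$ and for $L\subset L'$ of
index prime to $\ell$,
\begin{equation}\label{dist}
\theta(cz;cL)=\theta(z;L),\qquad \theta(z;L')=\prod_{x\in L'/L}\theta(z+x;L).
\end{equation}
Let $\fm\neq\cO$ be prime to $\ell$. By A1 and A2 we have $\theta(1;\fm)\in k(\fm)$, and for
$\fa\subset\cO$ and $x\in\cO$ prime to $\fm$,
\begin{equation}\label{galois}
\sigma_{x\fa}\,\theta(1;\fm)=\theta(1;x^{-1}\fa^{-1}\fm)=\theta(x;\fa^{-1}\fm).
\end{equation}
Our elliptic units are
\[
u_n:=\theta(1;\pi^n\ff)\in F_n\qquad(n\geq1).
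\]

\begin{lm}\label{units}
Let $n\geq1$ and $\fm:=\pi^n\ff$.
\begin{enumerate}
\item[(i)] $u_n$ is a unit, and its norm to $F_m$ is $u_m$ for $1\leq m\leq n$.
\item[(ii)] Let $\fq\nmid\ell\fm$ be a prime of $k$ which splits completely in $F_n$. Then
$u':=\theta(1;\fq\fm)$ is a unit of $k(\fq\fm)$, its norm to $F_n$ is $1$, and $u'\equiv u_n$
modulo every prime above $\fq$.
\end{enumerate}
\end{lm}

\begin{proof}
The ideal $\fm$ is prime to $\ell$ and is not a prime power. By A3 the point $1$ of $\C/\fm$
never reduces to an $\ell$-torsion point, so $u_n$ is a unit by A1. The same holds for $u'$.
Since $w_\ff=1$, the group $\Gal(F_n/F_m)$ is parametrized by the classes of
$x\in1+\pi^m\ff$ modulo $\fm$. Thus (i) follows from \eqref{galois} and \eqref{dist}.

In (ii), write $\fq=(\alpha)$ with $\alpha\equiv1$ modulo $\fm$. The classes of $x\in1+\fm$
modulo $\fq\fm$, other than that of $\alpha$, parametrize $\Gal(k(\fq\fm)/F_n)$. Hence
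\[
u_n=\theta(\alpha;\fq\fm)\,\mathrm{N}_{k(\fq\fm)/F_n}(u')
=u_n\,\mathrm{N}_{k(\fq\fm)/F_n}(u').
\]
Lastly $u'=\theta(\alpha^{-1};\fm)$, and the point $\alpha^{-1}-1$ of $\C/\fm$ is killed by
$\fq$. So the congruence follows from A3 and A1.
\end{proof}

By A4 we may view $E$ as an elliptic curve over $W$. Let $\widetilde E$ be its reduction and
$t$ a parameter of its formal group, which has height one by A3. The ring $\Z_p$ acts on the
formal group by series $[a](t)=at+\cdots\in W[[t]]$, and this extends the action of $\cO$.
Since $[p](t)\equiv0$ modulo $(p,t^p)$,
\begin{equation}\label{close}
a\equiv b \bmod p^n\Z_p\quad\Longrightarrow\quad[a](t)\equiv[b](t)\bmod(p,t^{p^n}).
\end{equation}
By A3, reduction is injective on the points of $E$ killed by an ideal prime to $\fp$. Such
points are therefore rational over $W$, and we identify them with their images in
$\widetilde E$.

The point $P_n:=\pi^{-n}-1$ of $E=\C/\ff$ has annihilator $(\pi^n)$, so it is a point of
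order $p^{hn}$ of the formal group. Its parameter $t_n:=t(P_n)$ is then a root of an
Eisenstein polynomial over $W$ of degree $e_n:=(p-1)p^{hn-1}$. Thus $W[t_n]$ is a complete
discrete valuation ring, and
\begin{equation}\label{trunc}
W[t_n]/(p)=\F[[t]]/(t^{e_n}).
\end{equation}
Its fraction field contains $F_n$ by A2, because $(E,1+P_n)\simeq(\C/\pi^n\ff,1)$.

For $\fa\in\cR$, consider the function on $E$
\begin{equation}\label{fa}
f_\fa(z):=\theta(1+z;\fa^{-1}\ff)=\prod_{R\in E[\fa]}\theta_E(z+1+R).
\end{equation}
We use the same letter for a function and for its expansion in $t$ at the origin.

\begin{lm}\label{series}
We have $f_\fa\in W[[t]]^\times$, and $\sigma_\fa\tau_a u_n=f_\fa([a](t_n))$ for all
$a\in\Z_p^\times$ and $n\geq1$.
\end{lm}

\begin{proof}
The points $1+R$ are killed by $\fa\ff$ but not by $\ell$. So they are rational over $W$ and
do not reduce to $\ell$-torsion points, and A1 gives the first assertion. Take $x\in\cO$ with
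$x\equiv1$ modulo $\ff$ and $x\equiv a$ modulo $\pi^n$. By \eqref{galois} and \eqref{dist},
$\sigma_\fa\tau_au_n=\theta(x\pi^{-n};\fa^{-1}\ff)$. Since $x\pi^{-n}=1+xP_n$ in $E$, this is
$f_\fa(xP_n)$.
\end{proof}

\section{Logarithmic derivatives modulo $p$}\label{logder}

A tilde denotes reduction modulo $p$. Let $\omega\neq0$ be an invariant differential on
$\widetilde E$, and define $g_\fa\in\F(\widetilde E)$ by
$d\tilde f_\fa/\tilde f_\fa=g_\fa\,\omega$. By \eqref{fa} and A1, the divisor of
$\tilde f_\fa$ is supported on
\[
Z_\fa:=\{z\in k/\ff:\ 1+z\in(\ell\fa)^{-1}\ff\},
\]
and it has multiplicity $-1$ at those $z\in Z_\fa$ with $1+z\notin\fa^{-1}\ff$. Consequently
\begin{equation}\label{P}
\{z\in Z_\fa:\ 1+z\notin\fa^{-1}\ff\}\ \subset\ \{\text{poles of }g_\fa\}\ \subset\ Z_\fa.
\end{equation}
In particular $g_\fa$ is regular at the origin. In this section we use no property of the
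rational functions $g_\fa$ other than \eqref{P}.

\begin{lm}\label{poles}
The functions $z\mapsto g_\fa(bz)$, for $\fa\in\cR$ and $b\in\cO\setminus\fp$, are linearly
independent over $\F$.
\end{lm}

\begin{proof}
Among finitely many pairs, pick $(\fa,b)$ with $N(b\fa)$ maximal. It is enough to find a pole
of the corresponding function which is a pole of none of the others.

The ray class of $\ell\fa$ modulo $\ff$ contains an integral ideal $\fc$ prime to $\ell b\fa$.
Write $\fc=y\ell\fa$, with $y\in k^\times$ multiplicatively congruent to $1$ modulo $\ff$. The
point $z:=-y/b$ of $E$ is killed by $\ell b\fa\ff$, which is prime to $\fp$. The number
$1+bz=1-y$ lies in $(\ell\fa)^{-1}\ff$. It does not lie in $\fa^{-1}\ff$, because $y$ is not
integral at the primes above $\ell$. So $bz$ is a pole of $g_\fa$.

Suppose that $b'z$ is a pole of $g_{\fa'}$ for one of our pairs $(\fa',b')$, and put
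$\beta:=b'/b$. By \eqref{P} we have $1-\beta y\in(\ell\fa')^{-1}\ff$. This shows that $\beta$
is multiplicatively congruent to $1$ modulo $\ff$, and that the ideal
\[
\beta y\ell\fa'=\fc\,(b'\fa')(b\fa)^{-1}
\]
is integral. Hence $b\fa$ divides $b'\fa'$, and maximality gives $\fa=\beta\fa'$. The ideals
$\fa,\fa'\in\cR$ lie in the same ray class, so they are equal. Then $\beta$ is a unit, and
$\beta=1$ because $w_\ff=1$.
\end{proof}

\begin{lm}\label{box}
Let $a_1,\dots,a_s\in\Z_p^\times$ and $\epsilon>0$. There exist $n\geq1$, $x\in\Z_p^\times$ and
$b_1,\dots,b_s\in\cO\setminus\fp$ such that
\[
b_i\equiv xa_i\bmod p^n\Z_p\quad\text{and}\quad N(b_i)\leq\epsilon p^n\qquad(1\leq i\leq s).
\]
\end{lm}

\begin{proof}
There is a constant $C$ such that, for every $B\geq1$, more than $B$ elements of $\cO$ have
norm at most $CB$. Let $j$ be a large integer and $B:=p^{(s-1)j}$. The target of the
homomorphism
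\[
\cO^s\longrightarrow(\Z_p/p^{sj}\Z_p)^{s-1},\qquad
(c_i)\longmapsto(c_i/a_i-c_1/a_1)_{2\leq i\leq s},
\]
has $B^s$ elements. By the box principle, its kernel contains a vector $(c_i)\neq0$ with
$N(c_i)\leq4CB$ for all $i$.

It remains to remove the common power of $\fp$. Let $v$ be the least $\fp$-adic valuation of
the $c_i$. Then $p^v\leq4CB$, so $n:=sj-v$ is positive for large $j$. Write $v=hm-e$ with
$0\leq e<h$. The number $d:=p^e\pi^{-m}$ has valuation $-v$ at $\fp$, is integral elsewhere,
and has norm $p^{e-v}$. So the numbers $b_i:=dc_i$ lie in $\cO$, and
$N(b_i)\leq4Cp^{h-j}p^n\leq\epsilon p^n$ for large $j$. The quotients $b_i/a_i$ are congruent
to one another modulo $p^n$. One of them is a unit, hence all are. Take $x:=b_1/a_1$.
\end{proof}

\begin{pr}\label{indep}
The series $g_\fa([a](t))\in\F[[t]]$, for $\fa\in\cR$ and $a\in\Z_p^\times$, are linearly
independent over $\F$.
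\end{pr}

\begin{proof}
Suppose that $\sum_{i=1}^sc_i\,g_{\fa_i}([a_i](t))=0$, with $c_i\in\F^\times$ and distinct
pairs $(\fa_i,a_i)$. Apply Lemma \ref{box} with $\epsilon\sum_i\deg g_{\fa_i}<1$. Since
$p^n\geq1/\epsilon$, the pairs $(\fa_i,b_i)$ are also distinct once $\epsilon$ is small enough.
By Lemma \ref{poles}, the rational function
\[
\Psi(z):=\sum_ic_i\,g_{\fa_i}(b_iz)
\]
on $\widetilde E$ is nonzero. It has at most $\sum_iN(b_i)\deg g_{\fa_i}<p^n$ poles, counted
with multiplicity. Now substitute $[x](t)$ for $t$ in the given relation and use
\eqref{close}. We find that $\Psi$ vanishes at the origin to order at least $p^n$, a
contradiction.
\end{proof}

\section{Elliptic units modulo $p$-th powers}\label{local}

Let $U_n$ be the product of the unit groups of the $r$ completions $F_{n,v}$ of $F_n$ above
$\fp$. We write the $\F_p[G_n]$-module $V_n:=U_n/U_n^p$ additively, and we keep the notation
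$u_n$ for the image of $u_n$ in $V_n$. The degrees $[F_{n,v}:\Q_p]$ add up to $|G_n|$, so
\begin{equation}\label{dimV}
\dim V_n\leq|G_n|+r.
\end{equation}
Below, $\F[G]$ is the ordinary group ring, whose elements are finite sums.

\begin{lm}\label{finite}
If $\alpha\in\F[G]$ is nonzero, then $\alpha u_n\neq0$ in $V_n\otimes\F$ for all large $n$.
\end{lm}

\begin{proof}
Expanding in a basis of $\F$ over $\F_p$, we may assume that
$\alpha=\sum_ic_i\sigma_{\fa_i}\tau_{a_i}$, with distinct pairs $(\fa_i,a_i)$ and integers
$0<c_i<p$. Put $\Phi(t):=\prod_if_{\fa_i}([a_i](t))^{c_i}\in W[[t]]^\times$. By Proposition
\ref{indep},
\[
d\widetilde\Phi/\widetilde\Phi=\sum_ic_ia_i\,g_{\fa_i}([a_i](t))\,\omega\neq0 .
\]
If $\alpha u_n=0$, then $\Phi(t_n)$ is a $p$-th power in $W[t_n]$ by Lemma \ref{series}. By
\eqref{trunc}, $\widetilde\Phi$ is then a $p$-th power modulo $t^{e_n}$, so $t^{e_n-1}$
divides the nonzero series $d\widetilde\Phi/dt$. This bounds $n$.
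\end{proof}

\begin{pr}\label{bound}
There is an integer $\nu$ such that, for all $n\geq1$, the submodule $\F_p[G_n]u_n$ of $V_n$
has dimension at least $|G_n|-\nu$.
\end{pr}

\begin{proof}
For each of the finitely many characters $\chi:\Delta\to\F^\times$, put
$S_\chi:=\sum_{\delta\in\Delta}\chi(\delta)^{-1}\delta$. The elements $T^rS_\chi$ of $\F[G]$
are nonzero. By Lemma \ref{finite} we can fix $m\geq1$ such that $T^rS_\chi u_m\neq0$ in
$V_m\otimes\F$ for all $\chi$. We show that $\nu:=|G_m|=|\Delta|d_m$ works. We may suppose
that $n\geq m$.

The kernel of $V_m\to V_n$ embeds in the sum over $v\mid\fp$ of the groups
$H^1(\Gal(F_{n,v}/F_{m,v}),\boldsymbol\mu_p(F_{n,v}))$. Each of them has order at most $p$,
because the Galois group is cyclic. By \eqref{nil} the kernel is killed by $T^r$. Hence
$S_\chi u_m$ has nonzero image in $V_n\otimes\F$. By Lemma \ref{units}\,(i), this means that
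\begin{equation}\label{socle}
T^{d_n-d_m}S_\chi u_n\neq0 .
\end{equation}

Let $I\subset\F[G_n]$ be the annihilator of $u_n\in V_n\otimes\F$. The $\chi$-eigenspace of
$\Delta$ in $\F[G_n]$ is $S_\chi\cdot\F[T]/(T^{d_n})$. Its intersection with $I$ is generated
over $\F[T]$ by some $T^jS_\chi$, and $j>d_n-d_m$ by \eqref{socle}. Thus
$\dim\Hom_\Delta(\chi,I)<d_m$ for every $\chi$. Now $\F[\Delta]$ has a composition series with
$|\Delta|$ one-dimensional factors, even when $p$ divides $|\Delta|$. The left exactness of
$\Hom_\Delta(-,I)$ therefore gives
\[
\dim_\F I=\dim_\F\Hom_\Delta(\F[\Delta],I)\leq|\Delta|d_m=\nu.\qedhere
\]
\end{proof}

\section{From elliptic units to $X_\infty$}\label{global}

Let $A_n$ be the ideal class group of $F_n$ modulo $p$-th powers, written additively.

\begin{pr}[after Thaine \cite{Tha} and Rubin \cite{Rub87}]\label{thaine}
We have $T^{2\nu}A_n=0$ for all $n\geq1$.
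\end{pr}

\begin{proof}
Write $L:=F_n$, $u:=u_n$ and $\fm:=\pi^n\ff$. Let $H/L$ be the unramified abelian extension
with group $A_n$. Let $\cC$ be the submodule of $L^\times/L^{\times p}$ generated by $u$. Fix
a primitive $p$-th root of unity $\zeta$ and put $\cG:=\Gal(\Qbar/L(\zeta))$. An element
$\rho\in\cG$ defines a class $\cl(\rho):=\rho|_H\in A_n$. It also defines a linear form
$\kappa_\rho:\cC\to\F_p$, by $\rho(x^{1/p})=\zeta^{\kappa_\rho(x)}x^{1/p}$. Put
\[
\Theta(\rho):=\sum_{\sigma\in G_n}\kappa_\rho(\sigma^{-1}u)\,\sigma\in\F_p[G_n].
\]
Both $\cl$ and $\Theta$ are homomorphisms from $\cG$ to additive groups.

The degree $[L(\zeta):L]$ is prime to $p$. So $\cl$ is surjective and, by Kummer theory, every
linear form on $\cC$ is some $\kappa_\rho$. It follows that $\Theta(\cG)$ is an ideal of
$\F_p[G_n]$ of the same dimension as $\cC$. As $\cC$ maps onto $\F_p[G_n]u_n\subset V_n$, this
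ideal has codimension at most $\nu$ by Proposition \ref{bound}. By \eqref{nil}, there is
$\rho_0\in\cG$ with $\Theta(\rho_0)=T^\nu$. We claim that
\begin{equation}\label{claim}
\Theta(\rho)\,\cl(\rho)=0\qquad\text{for all }\rho\in\cG.
\end{equation}
Applied to $\rho_0$, $\rho$ and $\rho_0\rho$, this gives $T^\nu\cl(\rho_0)=0$ and
$T^\nu\cl(\rho)+\Theta(\rho)\cl(\rho_0)=0$. Multiplying the second relation by $T^\nu$, we get
$T^{2\nu}\cl(\rho)=0$ for all $\rho$, as required.

Let us prove \eqref{claim}. The field $H(\zeta,\cC^{1/p})$ is a finite Galois extension of $k$.
By Chebotarev's theorem it has a prime $\fQ\nmid\ell p\ff$, unramified over $k$, whose
Frobenius over $k$ is the restriction of $\rho$. Let $\fq$ and $\lambda$ be the primes of $k$
and $L$ below $\fQ$. Then $\fq$ splits completely in $L(\zeta)$, so $p$ divides $N\fq-1$. The
class of $\lambda$ is $\cl(\rho)$, and
\begin{equation}\label{frob}
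(\sigma^{-1}u)^{(N\fq-1)/p}\equiv\zeta^{\kappa_\rho(\sigma^{-1}u)}\bmod\fQ
\qquad(\sigma\in G_n).
\end{equation}

The field $L':=k(\fq\fm)$ is cyclic of degree $N\fq-1$ over $L$; let $\gamma_\fq$ generate
$\Gal(L'/L)$. Since $w_\ff=w_{(\pi)}=1$, the prime $\fq$ has ramification index $N\fq-1$ both
in $k(\fq\ff)$ and in $k(\pi\fq)$, and $L'$ is the compositum of $L$ with either field. So
$L'/L$ is totally ramified above $\fq$ and unramified elsewhere. Let $\lambda'_\sigma$ be the
prime of $L'$ above $\sigma\lambda$.

By Hilbert's Theorem 90, the unit $u'$ of Lemma \ref{units}\,(ii) equals
$\gamma_\fq(\beta)/\beta$ for some $\beta\in L'^\times$. The ideal $(\beta)$ is fixed by
$\gamma_\fq$, so
\[
(\beta)=\fb\prod_{\sigma\in G_n}(\lambda'_\sigma)^{m_\sigma},
\]
with $m_\sigma\in\Z$ and $\fb$ a fractional ideal of $L$ prime to $\fq$. Take norms to $L$.
Since $p$ divides $[L':L]$, we obtain
\begin{equation}\label{relation}
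\Bigl(\sum_\sigma m_\sigma\sigma\Bigr)\cl(\rho)=0\quad\text{in }A_n.
\end{equation}
The element $\gamma_\fq$ lies in the inertia group of $\lambda'_1$, whose residue field is
$\cO/\fq$. Hence there is $\xi\in\cO\setminus\fq$ such that $\gamma_\fq(x)/x\equiv\xi^{v(x)}$
modulo $\lambda'_1$ for all $x\in L'^\times$, where $v$ is the valuation at $\lambda'_1$. Extend
$\sigma$ to $L'$, which is abelian over $k$, and take $x=\sigma^{-1}\beta$. With Lemma
\ref{units}\,(ii) this gives
\[
\sigma^{-1}u\equiv\sigma^{-1}u'\equiv\xi^{m_\sigma}\bmod\lambda'_1 .
\]
The outer terms lie in $L$, so they are congruent modulo $\lambda$. Choose $j$ with
$\xi^{(N\fq-1)/p}\equiv\zeta^j$ modulo $\fQ$. Then \eqref{frob} shows that
$\Theta(\rho)=j\sum_\sigma m_\sigma\sigma$, and \eqref{claim} follows from \eqref{relation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq n\leq\infty$, let $Y_n$ be the Galois group of the largest abelian extension of
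$F_n$ which has exponent dividing $p$ and is unramified away from $\fp$. For finite $n$, class
field theory gives an exact sequence of finite $\F_p[G_n]$-modules
\[
V_n/\F_p[G_n]u_n\longrightarrow Y_n\longrightarrow A_n\longrightarrow0,
\]
because $u_n$ is a global unit and $F_n$ has no real place. By \eqref{dimV} and Proposition
\ref{bound}, the first term has dimension at most $\nu+r$. By \eqref{nil} and Proposition
\ref{thaine}, $T^{3\nu+r}$ kills $Y_n$. It therefore kills $Y_\infty=\varprojlim Y_n$.

Choose $n$ with $d_n\geq3\nu+r$. Then $\gamma^{d_n}-1$, which acts as $T^{d_n}$, kills
$Y_\infty$. So $\Gal(F_\infty/F_n)\simeq\Z_p$ acts trivially on $Y_\infty$. Since
$H^2(\Z_p,\F_p)=0$, the inflation--restriction sequence shows that the restriction of
continuous characters $\Hom(Y_n,\F_p)\to\Hom(Y_\infty,\F_p)$ is onto. Hence $Y_\infty$ is
finite.

Let $X'$ be defined like $X_\infty$, with $F_\infty$ in place of $K_\infty$. As
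$X'/pX'=Y_\infty$, Nakayama's lemma for compact modules shows that $X'$ is finitely generated
over $\Z_p$. The image of the restriction map $X'\to X_\infty$ is
$\Gal(M_\infty/M_\infty\cap F_\infty)$, whose index is at most
$[F_\infty:K_\infty]\leq|\Delta|$. So $X_\infty$ is finitely generated over $\Z_p$ as well.
\end{proof}

\section{The $\mu$-invariant of Katz $p$-adic $L$ functions}\label{katz}

We first recall how the Katz measure $\mu^\ff\in W[[G]]$ is defined, see
\cite[I.2, I.3 and II.4]{dS}; the normalization is that of \cite[\S6]{OV}. One takes for $E$
the model constructed in \cite[II.1.4]{dS}, together with a suitable isomorphism $t=\eta(X)$,
defined over $W$, from the formal multiplicative group to the formal group of $E$. Let
$\sigma=\sigma_\fa\tau_a\in G$. By Lemma \ref{series} (compare \cite[II.4.9]{dS}), the Coleman
series of $(\sigma u_n)_n$ in the variable $X$ is $H_\sigma:=f_\fa\circ[a]\circ\eta$. The
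sequence $(u_n)$ determines a measure $\mu_u\in W[[G]]$. The restriction of $\sigma\mu_u$ to
$\Gal(F_\infty/F_0)=\Z_p^\times$ is the measure attached to the power series
\[
\mathcal L_\sigma(X):=\log H_\sigma(X)-\frac1p\log H_\sigma^\phi\bigl((1+X)^p-1\bigr)\in W[[X]],
\]
where $\phi$ is the Frobenius of $W$. The measure $\mu^\ff$ is characterized by
$\mu_u=(\ell^2-\sigma_{(\ell)})\mu^\ff$.

Let $\chi:G\to\C_p^\times$ be a character of finite order. The power series
$G_{p,\ff}(\chi,X)$ of the $p$-adic $L$ function of $\chi$ is the image of $\mu^\ff$ under
$\delta\gamma^x\mapsto\chi(\delta\gamma^x)^{-1}(1+X)^x$, for $\delta\in\Delta$ and $x\in\Z_p$.

\begin{theo}[\cite{Gil85} for $p\geq5$, \cite{OV} for all $p$]
The series $G_{p,\ff}(\chi,X)$ has a unit coefficient.
\end{theo}

\begin{proof}
Let $\partial:=(1+X)\,d/dX$, and define $\Omega\in\F^\times$ by
$\tilde\eta^*\omega=\Omega\,dX/(1+X)$. The series $y:=\partial H_\sigma/H_\sigma$ reduces
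modulo $p$ to $a\Omega\,g_\fa\circ[a]\circ\eta$. Therefore, modulo $p$,
\[
\partial\mathcal L_\sigma=y-y^\phi\bigl((1+X)^p-1\bigr)\equiv y-y^p
\equiv a\,g_\fa^*\circ[a]\circ\eta,\qquad g_\fa^*:=\Omega g_\fa-(\Omega g_\fa)^p .
\]
The function $g^*_\fa$ has the same poles as $g_\fa$, so it satisfies \eqref{P}. Proposition
\ref{indep}, applied to the $g^*_\fa$, shows that the reductions of the measures $\sigma\mu_u$,
for $\sigma\in G$, are linearly independent over $\F$.

Let $\psi:G\to\F^\times$ be the reduction of $\chi^{-1}$. It is trivial on $\Gamma$, and
$\delta S_\psi=\psi(\delta)S_\psi$ for $\delta\in\Delta$. If $G_{p,\ff}(\chi,X)$ had no unit
coefficient, we would get $S_\psi\tilde\mu^\ff=0$ in $\F[\Delta][[T]]$. Then
$S_\psi\tilde\mu_u=0$, which contradicts the independence just proved.
\end{proof}

Our standing hypothesis $w_\ff=1$ is no restriction here. For an arbitrary modulus prime to
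$\fp$, the power series divides the one attached to a suitable multiple $\ff$ with $w_\ff=1$,
by the Euler factor relations of \cite[II.4.12]{dS}. (When both the modulus and the character
are trivial, the pole is first removed, as in \cite[\S6.2]{OV}.) So this series too has a unit
coefficient.

\end{document}
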